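# $L^2$-COHOMOLOGY OF CONFIGURATION SPACES WITH GIBBS MEASURES AT ARBITRARY TEMPERATURE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reduced $L^2$-cohomology of the configuration space $\Gamma_X$ is studied for interacting particles, without smallness or mixing assumptions. For $X=\mathbb R^d$, the first cohomology of the complex of weakly differentiable forms is shown to vanish for every periodic measure with regular conditional densities and finite Fisher information. This covers Lennard-Jones type gases at all temperatures and activities. In contrast, a finite-range interaction can create infinite-dimensional cohomology where the Poisson measure has none. This happens in any prescribed degree $k\ge2$ over $\mathbb R^d$, $d\ge3$, and in degree one over a product of hyperbolic spaces.

2020 *Mathematics Subject Classification.* 58A12, 58A14, 60G55, 82B21.

**Contents**

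1. Introduction
2. Differential forms over a configuration space
3. The first cohomology
4. Cohomology created by interaction
5. Appendix

## 1 Introduction

Let $X$ be a Riemannian manifold of infinite volume and $\Gamma_X$ the set of its locally finite subsets. A sufficiently regular probability measure $\mu$ on $\Gamma_X$ gives rise to a de Rham complex of square-integrable forms, with reduced cohomology spaces $\mathcal H^n_\mu$. We ask what happens to these spaces when the particles interact.

The differential geometry of $\Gamma_X$ was developed by Albeverio, Kondratiev and Röckner [4]. For the Poisson measure, Albeverio, Daletskii and Lytvynov [3] identified the cohomology with a supercommutative tensor algebra over the $L^2$-cohomology of $X$. In particular, it vanishes in positive degrees if $X$ has no nonzero $L^2$-harmonic forms. They posed the Gibbs case as an open problem, and suggested that it might produce invariants of models of statistical mechanics.

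The complex for Gibbs measures was constructed in [2], together with a Weitzenböck formula. The vanishing theorem proved there concerns the Bochner Laplacian and does not determine the cohomology. Von Neumann Betti numbers were computed in [1], again in the Poisson case. A related subject is Varadhan's description of shift-invariant closed forms, whose proofs in [8, 16] use spectral gap estimates. We know of no published result that determines $\mathcal H^n_\mu$, $n\geq1$, for an interacting gas at low temperature, or that shows the Poisson answer to fail in positive degree.

The paper is organized as follows. Section 2 fixes the notation and introduces *regular* measures. These are periodic measures with positive conditional densities and finite Fisher information per unit volume.

In Section 3 we prove that
$$\mathcal H^1_\mu=0\qquad\text{for every regular measure $\mu$ on }\Gamma_{\mathbb R^d}$$
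(Theorem 3.2). This applies to translation invariant Gibbs states of singular, infinite-range pair potentials, including critical and coexisting states. More generally, over an amenable covering of a compact manifold, a closed 1-form without periods is a limit of differentials (Theorem 3.1). The idea is that primitives of $n$ translates of a nonzero harmonic form would carry an arbitrarily large multiple of $n$ units of information, while a region of volume $n$ can hold only $O(n)$.

In Section 4 we answer the question of [3] about invariants. For $d\ge3$ and $k\ge2$, we construct a smooth periodic finite-range interaction on $\mathbb R^d$ such that
$$\dim\mathcal H^k_\mu=\infty$$
at low temperature, although the Gibbs measure is always unique (Theorem 4.1). Over $X=\mathbb H^3\times\mathbb H^3\times\mathbb H^3$, a finite-range interaction with bounded local energy gives $\dim\mathcal H^1_\mu=\infty$ (Theorem 4.2). In both cases the Poisson cohomology vanishes in all positive degrees. Thus the restriction to degree one and the amenability assumption in Section 3 are both needed.

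Three questions remain open.

1. We take the exterior differential in the weak sense, whereas [2, 3] close it from smooth local forms. The results of Section 4 hold for both definitions. Those of Section 3 carry over whenever smooth local functions form a core for the gradient, which we do not prove (see Remark 2.1).

2. The interactions in Section 4 are many-body and periodic. We do not know whether a translation invariant pair potential on $\mathbb R^d$ can create cohomology in degree $k\ge2$.

3. It would be interesting to know whether the entropy method gives Varadhan's decomposition without mixing assumptions.

## 2 Differential forms over a configuration space

Throughout, $X$ is a connected $d$-dimensional Riemannian manifold on which an infinite discrete group $G$ acts freely, properly and cocompactly by isometries. For $X=\mathbb R^d$ we take $G=\mathbb Z^d$. We write $\langle f,\gamma\rangle=\sum_{x\in\gamma}f(x)$, and $\pi_z$ for the Poisson measure with intensity $z\,dx$. The letter $C$ denotes constants which may change from line to line.

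The tangent space at $\gamma\in\Gamma_X$ is the Hilbert space $T_\gamma\Gamma_X=\bigoplus_{x\in\gamma}T_xX$. Given a probability measure $\mu$ with expectation $\mathbb E$, let $L^2_\mu\Omega^n$ be the space of square-integrable sections of $\wedge^nT\Gamma_X$. Pointwise norms and scalar products are denoted by $|\cdot|$ and $\langle\cdot,\cdot\rangle$, and those of $L^2_\mu\Omega^n$ by $\|\cdot\|$ and $(\cdot,\cdot)$.

A *window* is a relatively compact open set $\Lambda\subset X$. Let $\mathcal G_\Lambda$ be the $\sigma$-algebra generated by $\gamma\setminus\Lambda$ and $N=|\gamma\cap\Lambda|$. Given $\mathcal G_\Lambda$, the randomly labelled points of $\gamma\cap\Lambda$ form a random element of
$$\widetilde\Lambda^N=\{(x_1,\dots,x_N)\in\Lambda^N: x_i\ne x_j\text{ for }i\ne j\}.$$
We call this manifold a *fibre*. The restriction of a form $\omega$ to the fibres is denoted by $1_\Lambda\omega$. It retains the components that involve only points of $\Lambda$.

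**Definition 2.1.** A $G$-invariant probability measure $\mu$ on $\Gamma_X$ is *regular* if, for every window $\Lambda$:

(i) $|\gamma\cap\Lambda|$ has finite moments;

(ii) on almost every fibre, the conditional law has a strictly positive, locally Lipschitz density $\rho$;

(iii) the vectors $b_x(\gamma)=\nabla_x\log\rho$ satisfy $\mathbb E\sum_{x\in\gamma\cap\Lambda}|b_x|^2<\infty$.

By consistency of conditional laws, $b_x$ does not depend on the window containing $x$. The density $\rho$ may tend to zero at collisions.

An *interaction* is a formal sum $H$ of local functions. A *Gibbs measure* with inverse temperature $\beta$ and activity $z$ has, given $\gamma\setminus\Lambda$, a conditional law proportional to $e^{-\beta H_\Lambda}\pi_z$. Here $H_\Lambda$ collects the terms of $H$ that depend on $\gamma\cap\Lambda$.

Let $\mu$ be regular, $\omega\in L^2_\mu\Omega^n$ and $\omega'\in L^2_\mu\Omega^{n+1}$. We write $\mathbf d_n\omega=\omega'$ if, for every window, $d(1_\Lambda\omega)=1_\Lambda\omega'$ in the sense of distributions on almost every fibre. By (ii), the operators $\mathbf d_n$ are closed, and $\mathbf d_n\mathbf d_{n-1}=0$. We set
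$$\mathcal H^n_\mu=\operatorname{Ker}\mathbf d_n\big/\,\overline{\operatorname{Im}\mathbf d_{n-1}}.$$

Let $\mathbf d_n^{\min}\subset\mathbf d_n$ be the closure of the differential on smooth local forms which, together with their derivatives, are polynomially bounded. Let $\mathcal H^n_{\mu,\min}$ be the corresponding reduced cohomology. This is the complex of [2, 3]. In either complex, the cohomology is isomorphic to the space of harmonic forms.

**Remark 2.1.** If $\mathbf d_0^{\min}=\mathbf d_0$, then $\mathcal H^1_{\mu,\min}\subset\mathcal H^1_\mu$. The former equality is the uniqueness problem for Dirichlet forms. Kawamoto, Osada and Tanemura [13] treat it for Ruelle's class of potentials in $C^3_0$.

The following criterion is immediate from the definitions.

**Lemma 2.1.** *Let $\omega_i\in\operatorname{Ker}\mathbf d_n^{\min}$, and let $J_j$ be continuous linear functionals on $L^2_\mu\Omega^n$ which vanish on $\operatorname{Im}\mathbf d_{n-1}$. If the matrix $(J_j(\omega_i))$ has infinite rank, then $\mathcal H^n_\mu$ and $\mathcal H^n_{\mu,\min}$ are both infinite-dimensional.*

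## 3 The first cohomology

In this section $\mu$ is a regular measure.

### 3.1 An entropy inequality

For a window $\Lambda$, let $D_\Lambda:L^2_\mu\Omega^0\to L^2_\mu\Omega^1$ be the weak gradient along the fibres of $\Lambda$, on its maximal domain. It is closed and densely defined. By Fubini's theorem, $D_\Lambda F=1_\Lambda D_{\Lambda'}F$ if $\Lambda\subset\Lambda'$ and $F\in\operatorname{Dom}D_{\Lambda'}$. Put
$$P_t=e^{-tD_\Lambda^*D_\Lambda},\qquad\Delta_\Lambda=D_\Lambda D_\Lambda^*.$$
The chain rule shows that $P_t$ is a symmetric Markov semigroup. It preserves conditional expectations given $\mathcal G_\Lambda$, because $D_\Lambda$ annihilates $\mathcal G_\Lambda$-measurable functions. Moreover, $D_\Lambda P_t=e^{-t\Delta_\Lambda}D_\Lambda$ on $\operatorname{Dom}D_\Lambda$, and $\Delta_\Lambda$ commutes with $1_\Lambda$.

Divide $X$ into *cells* by lifting a smooth triangulation of $X/G$, and let $Q$ be a fundamental domain made of cells. For finite $B\subset G$, let $\Lambda_B$ be the interior of $\bigcup_{g\in B}g\overline Q$.

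Fix $\Lambda=\Lambda_B$ and a vector $\Phi=(\Phi_1,\dots,\Phi_n)$ of bounded functions in $\operatorname{Dom}D_\Lambda$. Put
$$\mathcal E(\Phi)=\sum_i\|D_\Lambda\Phi_i\|^2.$$
Let $Y=\Phi(\gamma)+Z$, where $Z$ is independent of $\gamma$ and has the standard Gaussian density $\psi$ on $\mathbb R^n$. We estimate the conditional mutual information $I(Y;\gamma\mid\mathcal G_\Lambda)$ from both sides. The upper bound adapts the use of logarithmic Sobolev inequalities in [5], which goes back to Efroimovich.

**Lemma 3.1.** *There is a constant $C_0$, independent of $B$, $n$ and $\Phi$, such that*
$$I(Y;\gamma\mid\mathcal G_\Lambda)\le C_0\big(|B|+\mathcal E(\Phi)\big).$$

*Proof.* Let $\mathbf N$ be the vector of particle numbers in the cells of $\Lambda$. Comparison with the law $(2^{-j-1})_{j\ge0}$ shows that a random nonnegative integer of mean $a$ has entropy at most $(1+a)\log2$. Hence $\mathbf N$ has entropy at most $C|B|$, and
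$$I(Y;\gamma\mid\mathcal G_\Lambda)\le C|B|+I(Y;\gamma\mid\mathcal G_\Lambda,\mathbf N).$$

Condition on $\mathcal G_\Lambda$ and $\mathbf N$, and label the points in each cell at random. We obtain a random point $x$ of a product $M$ of cells. Its density $\rho_1$ with respect to the normalized volume $m$ of $M$ is a multiple of $\rho$.

There are finitely many cells up to isometry, and each is bi-Lipschitz equivalent to a cube. By tensorization [7, Chapter 5], the logarithmic Sobolev inequality
$$\operatorname{Ent}_m(f)\le c_0\int|\nabla f|^2f^{-1}\,dm$$
holds with $c_0$ independent of $M$. For the symmetric functions used below, it suffices to know the weak gradient off the diagonals. Indeed, for $d\geq2$ the diagonals have codimension at least two and are removable for $W^{1,2}$. For $d=1$ the traces from the two sides agree by symmetry.

The joint density of $(x,Y)$ is $v(x,y)=\rho_1(x)\psi(y-\Phi(x))$. Therefore
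$$
\begin{aligned}
I(Y;x)&=\int\operatorname{Ent}_m(v(\cdot,y))\,dy-\operatorname{Ent}_m(\rho_1)\\
&\le c_0\iint\frac{|\nabla_xv|^2}{v}\,dm\,dy
=c_0\int\Big(|\nabla\log\rho|^2+\sum_i|\nabla\Phi_i|^2\Big)\rho_1\,dm .
\end{aligned}
$$
The mixed term vanishes because $Z$ is centred. Now average over the conditioning, and use (iii) and the invariance of $\mu$. $\blacksquare$

We regard an $n$-tuple of vectors in $T_\gamma\Gamma_X$ as an operator $T_\gamma\Gamma_X\to\mathbb R^n$, and denote its trace norm by $|\cdot|_{\rm tr}$. The lower bound combines entropy dissipation with a matrix form of the Cramér–Rao inequality.

**Lemma 3.2.** *We have*
$$\int_0^\infty\frac{\big(\mathbb E|D_\Lambda P_t\Phi|_{\rm tr}\big)^2}{n+2t\,\mathcal E(\Phi)}\,dt\le I(Y;\gamma\mid\mathcal G_\Lambda).$$

*Proof.* For $y\in\mathbb R^n$, put $u_t^y=P_t[\psi(y-\Phi)]$ and $\bar u^y=\mathbb E[u_0^y\mid\mathcal G_\Lambda]$. For fixed $y$, the function $u_t^y$ lies between two positive constants. Hence
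$$\frac d{dt}\mathbb E[u_t^y\log u_t^y]=-\mathbb E\frac{|D_\Lambda u_t^y|^2}{u_t^y}.$$
Jensen's inequality gives $\mathbb E[u_t^y\log u_t^y]\ge\mathbb E[\bar u^y\log\bar u^y]$. Integrating in $t$ and $y$, we get
$$\int_0^\infty\mathcal I(t)\,dt\le I(Y;\gamma\mid\mathcal G_\Lambda),\qquad
\mathcal I(t):=\int\mathbb E\frac{|D_\Lambda u_t^y|^2}{u_t^y}\,dy.\tag{3.1}$$

We have $\int u_t^y\,dy=1$ and $\int y\,u_t^y\,dy=P_t\Phi$. Since $\Phi$ is bounded, both integrals converge in the graph norm of $D_\Lambda$. Consequently
$$D_\Lambda P_t\Phi=\int(y-P_t\Phi)\otimes D_\Lambda u_t^y\,dy.$$
The integrand has rank at most one, so its trace norm is $|y-P_t\Phi|\,|D_\Lambda u_t^y|$. Also,
$$\mathbb E\int|y-P_t\Phi|^2u_t^y\,dy
=n+\sum_i\big(\|\Phi_i\|^2-\|P_t\Phi_i\|^2\big)\le n+2t\,\mathcal E(\Phi).$$
By the Cauchy–Schwarz inequality,
$$\big(\mathbb E|D_\Lambda P_t\Phi|_{\rm tr}\big)^2\le(n+2t\,\mathcal E(\Phi))\,\mathcal I(t).$$
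Together with (3.1), this proves the lemma. $\blacksquare$

### 3.2 Locally exact forms

We call $\omega\in L^2_\mu\Omega^1$ *locally exact* if, for every window, its restriction to almost every fibre is the differential of a $W^{1,2}_{\rm loc}$ function. Such a form satisfies
$$1_\Lambda\omega\in\overline{\operatorname{Im}D_\Lambda}\qquad\text{for every window }\Lambda.\tag{3.2}$$
On a single fibre, this is seen by symmetrizing and truncating a primitive. It then holds globally, because $D_\Lambda$, and hence the closure of its range, is a direct integral over the fibres.

**Lemma 3.3.** *Let $\omega\perp\operatorname{Im}\mathbf d_0$, and let $T,\delta>0$. There is a compact set $K\subset X$ such that $\|\omega-e^{-t\Delta_\Lambda}\omega\|\le\delta$ for all $t\le T$ and all windows $\Lambda\supset K$.*

*Proof.* Let $F_\Lambda$ minimize $\|F\|^2+\|D_\Lambda F-\omega\|^2$. Then
$$\|F_\Lambda\|^2+\|D_\Lambda F_\Lambda\|^2=(\omega,D_\Lambda F_\Lambda)
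=(\omega,\Delta_\Lambda(1+\Delta_\Lambda)^{-1}\omega)=:\varepsilon_\Lambda\le\|\omega\|^2.$$
Take any sequence of windows $\Lambda_j$ that eventually contain each compact set. Along a subsequence, $F_{\Lambda_j}\to F$ and $D_{\Lambda_j}F_{\Lambda_j}\to\alpha$ weakly. The graph of each $D_\Lambda$ is weakly closed, so $D_\Lambda F=1_\Lambda\alpha$ for every $\Lambda$. Thus $\alpha=\mathbf d_0F$, and $\varepsilon_{\Lambda_j}\to(\omega,\alpha)=0$.

It follows that $\varepsilon_\Lambda$ is uniformly small over all windows containing a sufficiently large compact set. It remains to apply the spectral theorem and the inequality $(1-e^{-ts})^2\le(1+t)s/(1+s)$, $s\ge0$. $\blacksquare$

We now count translates over Følner sets, as Cheeger and Gromov do in [9], but with information in place of dimension.

**Theorem 3.1.** *Let $G$ be amenable and $\mu$ regular. Then every locally exact form in $L^2_\mu\Omega^1$ belongs to $\overline{\operatorname{Im}\mathbf d_0}$.*

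*Proof.* All elements of $\overline{\operatorname{Im}\mathbf d_0}$ satisfy (3.2). If the theorem fails, there is therefore a form $\omega\perp\operatorname{Im}\mathbf d_0$ which satisfies (3.2) and has $\|\omega\|=1$. After a translation we may assume that
$$c:=\mathbb E|1_Q\omega|>0.$$
Put $\eta=1_Q\omega/|1_Q\omega|$, with $0/0=0$. Let $\omega_g$ and $\eta_g$ be the translates of $\omega$ and $\eta$ by $g\in G$.

Take $\Lambda=\Lambda_B$ and $n=|B|$. By (3.2) and truncation, each $1_\Lambda\omega_g$ is a limit of forms $D_\Lambda\Phi_g$ with $\Phi_g$ bounded. Apply Lemmas 3.1 and 3.2 to $(\Phi_g)_{g\in B}$ and pass to the limit. The limiting energy is at most $n$, so
$$\int_0^T\frac{(\mathbb E|M_t|_{\rm tr})^2}{n(1+2t)}\,dt\le2C_0n,\qquad
M_t:=\big(1_\Lambda e^{-t\Delta_\Lambda}\omega_g\big)_{g\in B}.\tag{3.3}$$

For each $\gamma$, the vectors $\eta_g(\gamma)$ are mutually orthogonal and have length at most one. They thus form an operator of norm at most one. By duality and the invariance of $\mu$,
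$$\mathbb E|M_t|_{\rm tr}\ge\sum_{g\in B}(e^{-t\Delta_\Lambda}\omega_g,\eta_g)
=\sum_{g\in B}(e^{-t\Delta_{g^{-1}\Lambda}}\omega,\eta).$$

Every term is at least $-1$, and $(\omega,\eta)=c$. Fix $T$. By Lemma 3.3 there is a finite set $S\subset G$ such that the term with index $g$ is at least $c/2$, for all $t\le T$, whenever $gS\subset B$. By amenability, we can choose $B$ so that the proportion of such $g\in B$ is arbitrarily close to one. For such $B$ we have $\mathbb E|M_t|_{\rm tr}\ge cn/4$ on $[0,T]$, and (3.3) gives
$$c^2\log(1+2T)\le64\,C_0.$$
Since $T$ is arbitrary, this is a contradiction. $\blacksquare$

### 3.3 Euclidean space

**Theorem 3.2.** *For every $d\ge1$ and every regular measure $\mu$ on $\Gamma_{\mathbb R^d}$, we have $\mathcal H^1_\mu=0$.*

*Proof.* By Theorem 3.1, it suffices to show that every $\omega\in\operatorname{Ker}\mathbf d_1$ is locally exact. Exactness passes to smaller windows, so we may assume that $\Lambda$ is a cube of integer side $L$. For $d\ge3$ the fibres are simply connected, and for $d=1$ their components are convex. In these cases the claim follows from de Rham's theorem.

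Let $d=2$. By [6], the forms $d\arg(x_i-x_j)$, $i<j$, give a basis of $H^1(\widetilde\Lambda^N;\mathbb R)$. Let $\vartheta$ be their sum. Since $\omega$ is symmetric, on a fibre with $N\ge2$ there is a unique number $\kappa$ such that $1_\Lambda\omega-\kappa\vartheta$ is exact.

This number does not change when the square is enlarged, because $\arg(x-y)$ has a smooth branch in $x\in\Lambda$ for each $y\notin\Lambda$. We thus have a single function $\kappa(\gamma)$, and we must show that it vanishes.

For each $N\ge2$, choose a smooth, compactly supported, divergence-free vector field $W$ on $\widetilde\Lambda^N$ with $\int\langle\vartheta,W\rangle\,dx=1$. It can be obtained by mollifying a loop in which one point encircles another. Then $\kappa=\int\langle\omega,W\rangle\,dx$, and hence
$$\kappa^2c_\Lambda\le\mathbb E\big[|1_\Lambda\omega|^2\mid\mathcal G_\Lambda\big],\qquad
c_\Lambda:=\Big(\int|W|^2\rho^{-1}dx\Big)^{-1}>0.$$
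Put $c_\Lambda=0$ if $N<2$. Translating this inequality to the disjoint squares $\Lambda_j=\Lambda+(jL,0)$ and summing, we obtain
$$\mathbb E\Big[\kappa^2\sum_jc_{\Lambda_j}\Big]\le\|\omega\|^2.$$
By the Poincaré recurrence theorem, the sum diverges almost surely on $\{c_\Lambda>0\}$. Hence $\kappa=0$ there. $\blacksquare$

**Corollary 3.1.** *Let $\beta,z>0$, and let $\phi\in C^1(\mathbb R^d\setminus\{0\})$ be an even pair potential, bounded from below. Assume that, for some $\epsilon>0$,*
$$|\phi(x)|+|\nabla\phi(x)|\le C|x|^{-d-\epsilon}\quad(|x|\ge1),\qquad
\int_{|x|<1}|\nabla\phi|^2e^{-\beta\phi}\,dx<\infty.$$
*Let $\mu$ be a $\mathbb Z^d$-invariant Gibbs measure for $\phi$ whose correlation functions satisfy a Ruelle bound $k_n\le R^n$. Then $\mathcal H^1_\mu=0$.*

*Proof.* The Ruelle bound gives (i). It also gives $\sum_{y\in\gamma}(1+|y|)^{-d-\epsilon}<\infty$ almost surely. Hence (ii) holds, with
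$$b_x=-\beta\sum_{y\in\gamma\setminus\{x\}}\nabla\phi(x-y).$$

Put $f=e^{-\beta\phi}-1\in L^1(\mathbb R^d)$. Apply the Georgii–Nguyen–Zessin identity [14] at $x$, and expand $\prod_y(1+f(x-y))$. This gives the usual Kirkwood–Salsburg estimate
$$k_{n+1}(x,y_1,\dots,y_n)\le zR^ne^{R\|f\|_{L^1}}\prod_{i=1}^ne^{-\beta\phi(x-y_i)}.$$
Using it for $n=1,2$, we get
$$\mathbb E\sum_{x\in\gamma\cap\Lambda}|b_x|^2\le
C|\Lambda|\bigg[\int|\nabla\phi|^2e^{-\beta\phi}dx+\Big(\int|\nabla\phi|e^{-\beta\phi}dx\Big)^2\bigg]<\infty.$$
Thus $\mu$ is regular. $\blacksquare$

**Example 3.1.** Suppose that $\phi$ is also superstable. Ruelle [15] proved that, for all $\beta,z>0$, translation invariant tempered Gibbs measures exist, and that all tempered Gibbs measures satisfy his bound. Corollary 3.1 therefore applies throughout the phase diagram. In particular, it applies to the Lennard-Jones potential $|x|^{-12}-|x|^{-6}$ in $\mathbb R^3$.

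## 4 Cohomology created by interaction

Fix a smooth nondecreasing function $\lambda$ which equals $0$ on $[0,\frac14]$ and $1$ on $[\frac12,\infty)$. For a vector $u$, put $e_0(u)=\lambda(|u|)\,u/|u|$, with $e_0(0)=0$.

### 4.1 Higher degrees over Euclidean space

**Theorem 4.1.** *Let $d\ge3$ and $k\ge2$. There exist a smooth, nonnegative, $\mathbb Z^d$-periodic interaction of finite range on $\mathbb R^d$ and a number $\beta_0$ with the following properties.*

1) *For all $z>0$ and $\beta\ge0$, the Gibbs measure $\mu$ is unique and regular.*

2) *For all $z>0$ and $\beta\ge\beta_0$, the spaces $\mathcal H^k_\mu$ and $\mathcal H^k_{\mu,\min}$ are infinite-dimensional.*

We start from a finite-dimensional model. Put $q=2k$, and write the points of $[0,\infty)\times\mathbb R^q$ as $(t,w)$. The divergence of a multivector field is defined by $\int\langle d\alpha,A\rangle=-\int\langle\alpha,\operatorname{div}A\rangle$ for test forms $\alpha$.

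**Lemma 4.1.** *On $[0,\infty)\times\mathbb R^q$ there exist a smooth function $h$, a smooth closed $k$-form $\omega_0$ and a smooth divergence-free $k$-vector field $A$ such that:*

(a) *$0\le h\le t^2$, and $|\nabla h|$ is bounded by a polynomial in $t$;*

(b) *$h=t^2$ on $\operatorname{supp}\omega_0$, $|\omega_0|\le Ce^{C_1t^2}$, and all derivatives of $\omega_0$ are bounded on each strip $t\le R$;*

(c) *$A$ is supported in $\{t\ge\frac12,\ |w|\le2\}$, $|A|\le C(1+t)2^{-t^2}$, and $h$ is bounded on $\operatorname{supp}A$;*

(d) *$\operatorname{supp}\omega_0\cap\operatorname{supp}A$ is compact, and $\int\langle\omega_0,A\rangle\,dt\,dw=1$.*

*Proof.* See Appendix A. $\blacksquare$

*Proof of Theorem 4.1.* **The interaction.** Choose disjoint closed balls $B_0,\dots,B_q$ in $(0,1)^d$. Let $\tau\in C_0^\infty(\operatorname{int}B_0)$ take values in $[0,1]$ and equal $1$ on the support of a smooth probability density $p$. For $1\le i\le q$, choose a box $R_i\Subset\operatorname{int}B_i$ with affine coordinates $(w_i,y_i')\in(-3,3)\times(0,1)^{d-1}$. Let $f_i\in C_0^\infty(\operatorname{int}B_i)$ equal $w_i$ on $R_i$. Set
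$$\Psi(\gamma)=\big(\langle\tau,\gamma\rangle,\langle f_1,\gamma\rangle,\dots,\langle f_q,\gamma\rangle\big),\qquad
H(\gamma)=\sum_{a\in\mathbb Z^d}h(\Psi(\gamma-a)).$$
Different unit cubes do not interact. So the Gibbs measure $\mu$ is unique, and is the product of its restrictions to these cubes. It is regular by (a). The points outside all translates of the balls form a Poisson process, independent of the other points.

**A closed form.** Put $\omega=\Psi^*\omega_0$, $T=\langle\tau,\gamma\rangle$ and $N=|\gamma\cap(0,1)^d|$. By (b),
$$|\omega|^2e^{-\beta h(\Psi)}\le CN^k\qquad\text{for }\beta\ge\beta_0:=2C_1.$$
Hence $\mathbb E[(1+N)|\omega|^2]<\infty$. Let $\chi\in C_0^\infty(\mathbb R)$ equal $1$ near $0$. The smooth local forms $\chi(T/R)\omega$ have polynomially bounded derivatives and converge to $\omega$ as $R\to\infty$. Their differentials $R^{-1}\chi'(T/R)\,dT\wedge\omega$ tend to zero. Thus $\omega\in\operatorname{Ker}\mathbf d_k^{\min}$.

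**A supply of particles.** We lift $A$ to $\Gamma_{\mathbb R^d}$ by bringing particles from infinity into $B_0$, one at a time. For this we need a smooth vector field $j\in L^2(\mathbb R^d)$ with $\operatorname{div}j=-p$ which vanishes on every ball $B_i+a$ except $B_0$ itself.

Start with the Newtonian field $j_0=O(|x|^{1-d})$ of divergence $-p$. Enlarge the balls slightly, keeping them disjoint. On each enlarged ball other than $B_0$, the Poincaré lemma gives $j_0=\operatorname{div}S$, where $|S|$ is at most $C$ times the supremum of $|j_0|$ over that ball. Subtracting the divergences of suitable cutoffs of these bivector fields, we obtain $j=O(|x|^{1-d})$. This field is square integrable since $d\ge3$.

**A functional.** Write $A=\partial_t\wedge\ell+m$, where $\ell(t,w)$ and $m(t,w)$ are multivectors in the $w$-directions. Regard them as multivectors at $y=(y_1,\dots,y_q)\in R_1\times\dots\times R_q$. Let $\nu(dy)$ be the product of $dw$ and a smooth, compactly supported probability density in the coordinates $y_i'$.

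Let $\gamma_n$ be obtained from a sample of $\mu$ by deleting the points in $B_0\cup\dots\cup B_q$ and adding $n$ independent points with density $p$. Wherever $j(x)\ne0$, we have
$$\Psi(\gamma_n\cup x\cup y)=(n+\tau(x),w).$$
With $\ell$ and $m$ evaluated at this point, define for $\alpha\in L^2_\mu\Omega^k$
$$A_n^j=j(x)\wedge\ell+(j\cdot\nabla\tau)(x)\,m,\qquad
J_n^j(\alpha)=\mathbb E\iint\langle\alpha(\gamma_n\cup x\cup y),A_n^j\rangle\,\nu(dy)\,dx.$$
We claim that
$$|J_n^j(\alpha)|\le\varepsilon_n\|j\|_{L^2}\|\alpha\|,\qquad
\varepsilon_n:=C^{n+1}\sqrt{(n+1)!}\;2^{-n^2}.\tag{4.1}$$

Indeed, $|A_n^j|\le C(1+n)2^{-n^2}|j(x)|$. Since $h$ is bounded on $\operatorname{supp}A$, the distribution of $\gamma_n\cup x\cup y$, with $x$ integrated over $B_0$, has density at most $C^{n+1}(n+1)!$ with respect to $\mu$ on the set that contributes. The Cauchy–Schwarz inequality gives (4.1) for this part of the integral.

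For $x\notin B_0$, only the term $j\wedge\ell$ is present, and $x$ lies in the Poisson region. The Mecke identity turns $\int dx$ into $z^{-1}\sum_x$. We then use the same density bound for $\gamma_n\cup y$, and the inequality $\sum_x|\iota_{v_x}\alpha|^2\le k|\alpha|^2$ for unit vectors $v_x\in T_x\mathbb R^d$. This proves (4.1).

Hence $J=\sum_{n\ge0}J_n^j$ is a continuous functional on $L^2_\mu\Omega^k$.

**$J$ vanishes on exact forms.** The equation $\operatorname{div}A=0$ means that $\operatorname{div}_w\ell=0$ and $\partial_t\ell+\operatorname{div}_wm=0$. Therefore, in the variables $(x,y)$,
$$\operatorname{div}A_n^j=(\operatorname{div}j)(x)\,\ell(n+\tau(x),w).\tag{4.2}$$
Both (4.1) and (4.2) also hold for $j_R=\chi(|x|/R)j$. For large $R$ we have $\operatorname{div}j_R=p_R-p$, where $p_R$ vanishes on all the balls, $\int p_R=1$ and $\|p_R\|_{L^2}\to0$.

Let $\alpha\in\operatorname{Dom}\mathbf d_{k-1}$, and put
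$$S_n=\int\langle\alpha(\gamma_n\cup y),\ell(n,w)\rangle\,\nu(dy).$$
Then $S_0=0$, and the density bound above gives $(\mathbb ES_n^2)^{1/2}\le\varepsilon_n\|\alpha\|$.

We may integrate by parts in $(x,y)$ against $A_n^{j_R}$. Indeed, the conditional densities of $\mu$ are bounded below on each fibre, and the collisions $x\in\gamma_n$ have codimension $d\ge3$, so they are removable. By (4.2) and the Mecke identity,
$$J_n^{j_R}(\mathbf d_{k-1}\alpha)=\mathbb ES_{n+1}-\mathbb E\big[z^{-1}\langle p_R,\gamma_n\rangle S_n\big].$$
The variable $z^{-1}\langle p_R,\gamma_n\rangle$ has mean $1$ and variance $z^{-1}\|p_R\|_{L^2}^2$. Letting $R\to\infty$, we obtain
$$J_n^j(\mathbf d_{k-1}\alpha)=\mathbb ES_{n+1}-\mathbb ES_n.$$
Summation over $n$ gives $J(\mathbf d_{k-1}\alpha)=0$.

**The pairing.** The differential of $\Psi$ maps $A_n^j$ to $(j\cdot\nabla\tau)A$. Put $F(t)=\int\langle\omega_0,A\rangle(t,w)\,dw$. Since $\operatorname{div}j=-p$ and $\tau=1$ on $\operatorname{supp}p$, integration by parts gives
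$$J_n^j(\omega)=\int(j\cdot\nabla\tau)\,F(n+\tau)\,dx=\int_n^{n+1}F(t)\,dt.$$
By (d), $J(\omega)=1$. Any other $\mathbb Z^d$-translate of $\omega$ involves only particles in other balls, and is annihilated by $J$. So the translates of $J$ and of $\omega$ are biorthogonal, and Lemma 2.1 applies. $\blacksquare$

### 4.2 Degree one over a nonamenable covering

Let $F_2$ be the free group on two generators.

**Theorem 4.2.** *Suppose that $G$ contains $F_2\times F_2\times F_2$. There is a smooth $G$-invariant interaction of finite range, for which adding a point changes the energy by a bounded amount, with the following property. For all large $\beta$ and all $z\ge z_0(\beta)$, it has a regular Gibbs measure $\mu$ such that the locally exact forms span an infinite-dimensional subspace of $\mathcal H^1_\mu$. The space $\mathcal H^1_{\mu,\min}$ is also infinite-dimensional.*

We encode a $U(1)$ lattice model of gauge type in the positions of the particles. The closed forms are obtained by filling in its small defect loops, an idea familiar from topological error correction [10].

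Take the product of three Cayley trees of $F_2$, and let $K$ be the disjoint union of copies of this cubical complex indexed by the cosets of $F_2^3$ in $G$. The group $G$ acts freely on the oriented cubes of $K$, with finitely many orbits. Each square lies in four cubes, and each edge lies in eight squares. Two cubes are at distance one if they share a square.

Assign to the cubes $v$, equivariantly, coordinate balls $U_v\subset X$ with disjoint closures, in which the volume is the Lebesgue measure. Note that $d\ge2$. Let $f_v\in C_0^\infty(U_v)$ be $x^1+ix^2$ times a radial cutoff. Let $V_v$ be the rotation field of the $(x^1,x^2)$-plane times a radial cutoff equal to $1$ on $\operatorname{supp}f_v$. We let $V_v$ act on all points of a configuration. Then $\operatorname{div}V_v=0$, and the *spins*
$$\zeta_v(\gamma)=e_0(\langle f_v,\gamma\rangle)\in\mathbb C$$
satisfy $V_u\zeta_v=i\delta_{uv}\zeta_v$.

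For a square $c$, let $\zeta^c$ be the product over the four cubes $v\supset c$ of $\zeta_v$ or $\bar\zeta_v$, according to the sign of $c$ in $\partial v$. Set
$$H=-\sum_c\operatorname{Re}\zeta^c.$$
Adding a point changes $H$ by at most $12$. Every $G$-invariant Gibbs measure for $H$ is regular. Call $c$ *defective* unless $|\zeta^c|=1$ and $|\arg\zeta^c|<\pi/8$.

**Lemma 4.2.** *Let $\varepsilon>0$. For $\beta\ge\beta_0(\varepsilon)$ and $z\ge z_0(\beta,\varepsilon)$, there is a $G$-invariant Gibbs measure $\mu$ such that, for every finite set $S$ of squares,*
$$\mu(\text{all squares of $S$ are defective})\le\varepsilon^{|S|}.$$

*Proof.* See Appendix B. $\blacksquare$

*Proof of Theorem 4.2.* Take $\mu$ from Lemma 4.2, with $\varepsilon$ a sufficiently small absolute constant.

**Functionals.** For a real 3-chain $a\in\ell^2$ of $K$, put $V_a=\sum_ua_uV_u$ and $J_a(\alpha)=(\alpha,V_a)$. The map $a\mapsto V_a\in L^2_\mu\Omega^1$ is bounded. If $a$ has finite support, integration by parts on a fibre gives
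$$J_a(\mathbf d_0F)=\beta\,\mathbb E[F\,V_aH],\qquad V_aH=\sum_c(\partial a)_c\operatorname{Im}\zeta^c.$$
Taking $F=V_aH$, we find
$$\beta\|V_aH\|^2=\mathbb E\sum_c(\partial a)_c^2\operatorname{Re}\zeta^c\le\|\partial a\|_{\ell^2}^2.$$
Hence $|J_a(\mathbf d_0F)|\le\sqrt\beta\,\|\partial a\|_{\ell^2}\|F\|$, and this extends to all $a\in\ell^2$ by continuity. So $J_a$ vanishes on $\operatorname{Im}\mathbf d_0$ whenever $\partial a=0$.

The space of such cycles is infinite-dimensional. Indeed, on the 4-regular tree, a unit flow through an edge, split equally at every vertex in both directions, is an $\ell^2$-cycle. The product of three such flows is a nonzero $\ell^2$-cycle of $K$, and its translates tend weakly to zero.

**A cocycle.** A finite connected subcomplex of $K$ lies in its *hull*, the product of its three projections. Contracting the three factors in turn gives a filling of any cycle of positive dimension in the hull. The coefficients of the filling are at most three times the $\ell^1$-norm of the cycle. Fix one such filling for every finite 1-cycle with connected support, using the first vertex of the support, in a fixed enumeration, as base point. Also, every finite 2-cycle bounds a *unique* finite 3-chain, because the components of $K$ are contractible and three-dimensional.

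Let $\theta$ assign an angle in $\mathbb R/2\pi\mathbb Z$ to each cube. Let $s(\theta)$ be the real 2-chain with coefficients in $(-\pi,\pi]$ that represents $\partial\theta$. Call a square *bad* if $|s_c|\ge\pi/4$. The coefficients of $\partial s$ belong to $2\pi\mathbb Z$. Since an edge lies in eight squares, $\partial s$ is supported on edges of bad squares.

Assume that the union of the bad squares has only finite components. Then $\partial s$ splits into finite cycles, one for each component of its support. Let $r(\theta)$ be the formal sum of their fillings. If $\theta'$ differs from $\theta$ at finitely many cubes, all but finitely many terms cancel in $r(\theta')-r(\theta)$. So there is a unique finite 3-chain $\sigma(\theta,\theta')$ with
$$\partial\sigma(\theta,\theta')=s(\theta')-s(\theta)-\big(r(\theta')-r(\theta)\big).$$
By uniqueness,
$$\sigma(\theta,\theta'')=\sigma(\theta,\theta')+\sigma(\theta',\theta'').\tag{4.3}$$

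For a finite set $S$ of cubes, consider the bad squares that are not faces of cubes of $S$. Let $L_S(\theta)$ be the number of those which are connected to $S$ through such squares. It does not depend on the angles in $S$.

Suppose that $\theta'=\theta$ off $S$. The components of $\partial s$ that change lie in the union of $S$ and these squares. Their hulls contain $O((|S|+L_S)^3)$ cells in total. Applying the filling estimate twice gives, for every cube $v$,
$$|\sigma_v(\theta,\theta')|\le C(|S|+L_S)^4.\tag{4.4}$$
If $S=\{u\}$, the whole construction takes place in one hull, whose factors have at most $1+L_u$ edges each. Hence in this case
$$\sigma_v(\theta,\theta')=0\quad\text{unless}\quad\operatorname{dist}(u,v)\le3L_u.\tag{4.5}$$

**Closed forms.** Let $\xi_u$ be independent auxiliary complex variables with a fixed smooth radial density supported in $|\xi|\le1/20$. Put $\theta_u=\arg(\zeta_u+\xi_u)$. Since $4\arcsin(1/20)<\pi/8$, every bad square is defective. Thus $L_S\le\widehat L_S$, where $\widehat L_S(\zeta)$ is defined in the same way from the defective squares. Counting connected sets and using Lemma 4.2, we get
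$$\mu(\widehat L_S\ge L)\le(C\varepsilon)^L\qquad(|S|\le2,\ L\ge1).\tag{4.6}$$
In particular, all defective clusters are finite almost surely.

Let $\theta^S$ be $\theta$ with the angles in $S$ set to zero, and put
$$\Phi_{v,S}(\zeta)=\mathbb E_\xi\,\sigma_v(\theta^S,\theta).$$
As a function of the spins in $S$, this is the convolution of a bounded function with a smooth density, by (4.4). So it is smooth in those spins. By (4.3), the gradient
$$W_{v,u}=\nabla_{\zeta_u}\Phi_{v,S}\in\mathbb R^2$$
does not depend on $S\ni u$. By (4.4) and (4.5),
$$|W_{v,u}|\le C(1+\widehat L_u)^4\,\mathbf 1\{\operatorname{dist}(u,v)\le3\widehat L_u\},\tag{4.7}$$
with an absolute constant $C$. Define
$$\omega_v=\sum_uW_{v,u}\cdot d\zeta_u.$$
We have $|\omega_v|^2\le C\sum_u|\gamma\cap U_u|\,|W_{v,u}|^2$. Balls in $K$ grow at most exponentially, so (4.6) and (4.7) give $\omega_v\in L^2_\mu\Omega^1$ for small $\varepsilon$. This form is locally exact: on the fibres of $\Lambda$, a primitive is $\Phi_{v,S}$ with $S=\{u:U_u\cap\Lambda\ne\varnothing\}$.

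We check that $\omega_v\in\operatorname{Ker}\mathbf d_1^{\min}$. Define $\omega_v^R$ using the coefficients
$$W_{v,u}^R=\nabla_{\zeta_u}\mathbb E_\xi\big[\sigma_v(\theta^{\{u\}},\theta)\,\mathbf 1\{L_u\le R\}\big].$$
These are smooth functions of finitely many spins, with bounded derivatives. The form $\omega_v^R$ involves only spins within distance $CR$ of $v$, and $\omega_v^R\to\omega_v$ by dominated convergence.

In computing $d\omega_v^R$, we may subtract from $\nabla_{\zeta_{u'}}W_{v,u}^R$ the symmetric array $\nabla_{\zeta_{u'}}W_{v,u}$. Whatever the angles at $u$ and $u'$, we have $L_u\le\widehat L_{\{u,u'\}}+6$. So the difference is bounded by
$$C(1+\widehat L_{\{u,u'\}})^4\,\mathbf 1\{\widehat L_{\{u,u'\}}>R-6\}.$$
At most $C^R$ pairs $(u,u')$ occur. By (4.6), $\|d\omega_v^R\|\to0$ if $\varepsilon$ is small.

**The pairing.** We have
$$J_a(\omega_v)=\sum_uM_{v,u}a_u,\qquad M_{v,u}=\mathbb E[W_{v,u}\cdot i\zeta_u].$$
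By (4.6) and (4.7), $\sum_{u\ne v}|M_{v,u}|=O(\varepsilon)$.

Outside an event of probability $O(\varepsilon)$, no square meeting $v$ is defective. In that case, rotate both $\zeta_v$ and $\xi_v$ by a small angle $\delta$. No square meeting $v$ becomes bad, so $s$ changes by $\delta\,\partial v$ and $\sigma_v$ changes by $\delta$. The law of $\xi_v$ is rotation invariant, and hence $W_{v,v}\cdot i\zeta_v=1$. Using (4.6) and (4.7) on the exceptional event, we get $M_{v,v}=1+O(\varepsilon)$.

For small $\varepsilon$, it follows that $\sup_v|J_a(\omega_v)|\ge\frac12\|a\|_{\ell^\infty}$. So the pairing of the $\ell^2$-cycles $a$ with the forms $\omega_v$ has infinite rank, and Lemma 2.1 applies. $\blacksquare$

**Example 4.1.** Let $X=\mathbb H^3\times\mathbb H^3\times\mathbb H^3$, and let $G$ be a product of three fundamental groups of closed hyperbolic 3-manifolds. Each factor contains $F_2$. By [11] and the Künneth formula, $X$ has no nonzero $L^2$-harmonic forms. Hence $\mathcal H^n_{\pi_z,\min}=0$ for all $n\ge1$, by [3]. For the Gibbs measure of Theorem 4.2, the space $\mathcal H^1_{\mu,\min}$ is infinite-dimensional.

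## 5 Appendix

### 5.1 Appendix A: Proof of Lemma 4.1

We embed the mapping telescope of a smooth map $f:S^{k-1}\to S^{k-1}$ of degree two. We first work with the coordinate $s=t^2-1$. Write $w=(u_0,u_1)\in\mathbb R^k\times\mathbb R^k$, and put $u_n=u_{n\bmod2}$. Let $f^n$ be the $n$th iterate of $f$, and set
$$e_n(u)=\lambda(|u|)\,f^n(u/|u|).$$
Then $|\nabla e_n|\le C^{n+1}$.

Choose a smooth function $\kappa:[0,1]\to[0,1]$ equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. For $s=n+r$, with $n\ge0$ and $0\le r<1$, define
$$g=(1-\kappa(r))\,e_0(u_n)+\kappa(r)\,e_1(u_{n+1}),\qquad\Theta=e_n(g).$$
For $s<0$, put $g=e_0(u_0)$ and $\Theta=e_0(g)$. We have $|e_1|=|e_0|$ and $e_n\circ e_1=e_{n+1}\circ e_0$. Hence $|g|^2$ and $\Theta$ are smooth across the integers. Moreover, $|g|$ is globally Lipschitz.

Let $\chi_0$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Set
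$$\omega_0=d\Theta_1\wedge\dots\wedge d\Theta_k,\qquad h=t^2\chi_0(|g|).$$
Where $|g|>\frac12$, the map $\Theta$ takes values in $S^{k-1}$, and so $\omega_0=0$. This gives (a) and (b).

Let $\Sigma_n$ be the oriented sphere $\{s=n,\ |u_n|=1,\ u_{n+1}=0\}$, and let $D$ be the flat disc bounded by $\Sigma_0$. Define the $k$-chain $Z_n$ by the map
$$[0,1]\times S^{k-1}\ni(r,x)\longmapsto
\big(s=n+r,\quad u_n=\min(1,4-4r)f(x),\quad u_{n+1}=\min(1,4r)\,x\big).$$
As currents, the $Z_n$ have equal finite mass, and $\partial Z_n=\Sigma_{n+1}-2\Sigma_n$. Therefore
$$Z=D+\sum_{n\ge0}2^{-n-1}Z_n$$
has no boundary. On $Z_n$ we have $g=f(x)$, so $|g|=1$.

Convolve $Z$ with a smooth probability density supported in a small ball, and push the result forward by $s\mapsto t=\sqrt{s+1}$. We obtain a smooth divergence-free $k$-vector field $A$. If the ball is small enough, then $|g|>\frac34$ on the thickened chains $Z_n$, so that $h$ and $\omega_0$ vanish there. The rest of $\operatorname{supp}A$ is compact. This gives (c) and the first part of (d).

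Finally, $\Theta$ maps the boundary of every small translate of $D$ onto $S^{k-1}$ with degree one. By Stokes' theorem, $\int\langle\omega_0,A\rangle$ is the volume of the unit $k$-ball. Dividing $\omega_0$ by this volume completes the proof. $\blacksquare$

### 5.2 Appendix B: Proof of Lemma 4.2

For a finite set $M$ of squares, let $\mu_M$ have density proportional to $\exp(\beta\sum_{c\in M}\operatorname{Re}\zeta^c)$ with respect to $\pi_z$. Under $\pi_z$, the spins are independent and rotation invariant. Write $\zeta_v=t_ve^{i\vartheta_v}$, where under $\pi_z$ the phases are uniform and independent of the moduli.

We use Ginibre's inequality [12] in the following form. Consider the functions
$$\prod_vt_v^{n_v}\cos\Big(\sum_vm_v\vartheta_v\Big),\qquad n_v\in\mathbb Z_+,\ m_v\in\mathbb Z.$$
If the product measure is weighted by the exponential of a nonnegative combination of such functions, then the expectation of each of them is nondecreasing in the coefficients. The corresponding sine moments vanish by symmetry. Hence all moments of the spins converge as $M$ increases, independently of the exhaustion.

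The joint law of the configurations in any $l$ of the balls $U_v$ has a density with respect to $\pi_z$ which depends only on their spins and is bounded by $e^{12\beta l}$. Outside the balls the process is Poisson. Convergence of moments therefore implies convergence of $\mu_M$ on all bounded local functions. The limit $\mu$ is $G$-invariant. It is a Gibbs measure because the range is finite.

It remains to prove the estimate for $\mu_M$ with $M\supset S$. Say that a defective square has *type 1* if $|\zeta^c|<1$, and *type 2* otherwise. Put $\delta_z=\pi_z(t_v<1)$. By the central limit theorem, $\delta_z\to0$ as $z\to\infty$.

Given all other spins, the probability of $t_v<1$ is at most $e^{12\beta}\delta_z$, which we may assume to be less than one. A square lies in four cubes, and a cube has six faces. So the probability that all squares of a set $S_1$ have type 1 is at most $\varepsilon_1^{|S_1|}$, where
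$$\varepsilon_1=4(e^{12\beta}\delta_z)^{1/6}.$$

Now condition on the moduli, and suppose that $|\zeta^c|=1$ for all $c$ in a set $S_2\subset M$. Let $\mathcal Z_M$ be the partition function of the phases. Each factor of its integrand has nonnegative Fourier coefficients. Keeping only the constant terms of the factors indexed by $S_2$, we get
$$\mathcal Z_M\ge I_0(\beta)^{|S_2|}\mathcal Z_{M\setminus S_2},\qquad
I_0(\beta)=\frac1{2\pi}\int_0^{2\pi}e^{\beta\cos\vartheta}\,d\vartheta.$$
Thus the conditional probability that all squares of $S_2$ have type 2 is at most $\varepsilon_2^{|S_2|}$, where
$$\varepsilon_2=e^{\beta\cos(\pi/8)}/I_0(\beta).$$

Summing over the partitions $S=S_1\sqcup S_2$ gives the bound $(\varepsilon_1+\varepsilon_2)^{|S|}$. Choose $\beta$ so large that $\varepsilon_2\le\varepsilon/2$, and then $z$ so large that $\varepsilon_1\le\varepsilon/2$. $\blacksquare$
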